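\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\evid}[1]{\textsf{#1}}
\newcommand{\Pz}{\mathcal P_{\mathrm{fin},0}}

\begin{document}

\title{A short proof of the Bienvenu--Geroldinger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a Puiseux monoid, that is, an additive submonoid of the non-negative
rationals, and let $\Pz(S)$ be the monoid formed under set addition by the finite
sets $X$ with $0 \in X \subseteq S$. Settling a conjecture of Bienvenu and
Geroldinger, Tringali and Yan proved that $\Pz(S)$ determines $S$ up to
isomorphism.

We derive their theorem from one elementary sumset identity, which shows that $S$
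is the greatest cancellative quotient of $\Pz(S)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a commutative monoid, written additively. Its \evid{reduced finitary
power monoid} $\Pz(S)$ has for elements the finite sets $X$ with
$0 \in X \subseteq S$, for operation the sumset
\[
X + Y := \{x + y \colon x \in X,\ y \in Y\},
\]
and for identity the set $\{0\}$. Fan and Tringali \cite{FT} studied these monoids
from the viewpoint of factorization theory. In the tradition of Tamura and Shafer
\cite{TS}, one may ask how the isomorphism types of $S$ and $\Pz(S)$ are related.
One direction is easy.

\begin{remark}\label{rem:easy}
If $f \colon S_1 \to S_2$ is an isomorphism of commutative monoids, then
$f(0) = 0$ and $f(X+Y) = f(X) + f(Y)$ for all $X, Y \subseteq S_1$. Hence
$X \mapsto f(X)$ is an isomorphism $\Pz(S_1) \to \Pz(S_2)$, with inverse
$Y \mapsto f^{-1}(Y)$.
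\end{remark}

The converse fails even for submonoids of $\mathbb Z^2$, as shown by Rago
\cite{Ra1} (see also \cite{Ra2}). Bienvenu and Geroldinger
\cite[Conjecture 4.7]{BG} predicted that it holds for \evid{numerical monoids},
the cofinite submonoids of $\mathbb N = \{0, 1, 2, \ldots\}$. Tringali and Yan
\cite[Theorem 2.5]{TY1} proved it for all \evid{Puiseux monoids}, the submonoids
of $(\mathbb Q_{\ge 0}, +)$.

Their proof uses Nathanson's structure theorem for iterated sumsets \cite{Na} to
obtain $(k+1)A = kA + \{0, \max A\}$ for large $k$. It deduces that an isomorphism
$\phi \colon \Pz(S_1) \to \Pz(S_2)$ preserves $2$-element sets, and then that the
bijection $g$ defined by $\phi(\{0,a\}) = \{0,g(a)\}$ is additive. Later work
provides a second route: such a bijection exists for arbitrary monoids
\cite[Corollary 3.3]{TY2}, and in the cancellative case it satisfies
$g(na) = ng(a)$ for all $n \in \mathbb N$ \cite[Proposition 4.3]{TY2} (see also
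\cite[Lemma 2.3]{BT}), which for Puiseux monoids implies additivity. Either way,
one argument is needed to locate the images of $2$-element sets, and another to
relate them to addition.

The proof below needs neither of these steps, nor Nathanson's theorem, and it
relies on no cited result. We show that two sets $X, Y \in \Pz(S)$ have the same
maximum exactly when $X + Z = Y + Z$ for some $Z \in \Pz(S)$
(Lemma~\ref{lem:max}). Isomorphisms respect this condition, and the theorem of
Tringali and Yan (Theorem~\ref{thm:main}) follows at once.

The closest earlier work is the paper in which the conjecture was posed. For a
numerical monoid $S$, Lemma~\ref{lem:max} occurs within the proof of
\cite[Theorem 3.3]{BG}, and the choice of $Z$ as a long initial segment of the
monoid is due to Bienvenu and Geroldinger. They use it to show that the
Grothendieck group of $\Pz(S)$ is $\mathbb Z$, and so does not depend on $S$. What
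we add is the observation that the \emph{image} of $\Pz(S)$ in that group is a
copy of $S$, together with the extension of the lemma to Puiseux monoids. There is
also a well-known analogue for lattices: two non-empty finite sets
$X, Y \subseteq \mathbb Z^n$ have the same convex hull exactly when $X+Z = Y+Z$
for some non-empty finite $Z \subseteq \mathbb Z^n$; see Kaveh and Khovanskii
\cite[Theorem 2.14]{KK}.

\section{The proof}
\label{sec:proof}

For $T \subseteq \mathbb Q_{\ge 0}$ and $r \in \mathbb Q_{\ge 0}$, we write
$T_{\le r} := \{t \in T \colon t \le r\}$. If $S$ is a Puiseux monoid, then
$\max \colon \Pz(S) \to S$ is a surjective homomorphism, because
$\max(X+Y) = \max X + \max Y$ and $\max\{0,a\} = a$.

\begin{lemma}\label{lem:max}
Let $S$ be a Puiseux monoid and $X, Y \in \Pz(S)$. Then $\max X = \max Y$ if and
only if $X + Z = Y + Z$ for some $Z \in \Pz(S)$.
\end{lemma}

\begin{proof}
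If $X + Z = Y + Z$, take maxima and cancel $\max Z$.

Conversely, let $m := \max X = \max Y$. We may assume $m > 0$, since otherwise
$X = Y$. Let $d \ge 1$ be a common denominator of the elements of $X \cup Y$. Then
$T := \{t \in S \colon dt \in \mathbb N\}$ is a submonoid of $S$ containing
$X \cup Y$, and it meets at most $dm$ cosets of $m\mathbb Z$ in $\mathbb Q$.
Choose $r \in \mathbb N$ so large that $Z := T_{\le r}$ meets all of these cosets.
The set $Z$ is finite and contains $0$, so $Z \in \Pz(S)$. We claim that
\begin{equation}\label{eq:key}
X + Z = T_{\le r+m}.
\end{equation}
The inclusion $\subseteq$ holds because $T$ is closed under addition. For the
reverse inclusion, let $t \in T_{\le r+m}$. If $t \le r$, then
$t = 0 + t \in X + Z$. If $t > r$, write $t = z + km$ with $z \in Z$ and
$k \in \mathbb Z$. As $z \le r < t$, we have $k \ge 1$, so $t - m = z + (k-1)m$
lies in $T$. It is also at most $r$, whence $t = m + (t-m) \in X + Z$.

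This proves \eqref{eq:key}. The same argument applies to $Y$, and so
$X + Z = T_{\le r+m} = Y + Z$.
\end{proof}

\begin{theorem}[Tringali--Yan]\label{thm:main}
Let $S_1$ and $S_2$ be Puiseux monoids. Then $\Pz(S_1) \cong \Pz(S_2)$ if and only
if $S_1 \cong S_2$.
\end{theorem}

\begin{proof}
Remark~\ref{rem:easy} gives one implication. For the other, let
$\phi \colon \Pz(S_1) \to \Pz(S_2)$ be an isomorphism and $X, Y \in \Pz(S_1)$. The
equation $X + Z = Y + Z$ has a solution $Z \in \Pz(S_1)$ exactly when
$\phi(X) + W = \phi(Y) + W$ has a solution $W \in \Pz(S_2)$. By
Lemma~\ref{lem:max}, this says that
\begin{equation}\label{eq:fibres}
\max X = \max Y \iff \max \phi(X) = \max \phi(Y).
\end{equation}
Thus the surjective homomorphisms $X \mapsto \max X$ and $X \mapsto \max\phi(X)$,
from $\Pz(S_1)$ onto $S_1$ and $S_2$ respectively, have the same fibres. Therefore
$\max X \mapsto \max \phi(X)$ is a well-defined isomorphism $S_1 \to S_2$.
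\end{proof}

\begin{corollary}\label{cor:numerical}
Let $S_1$ and $S_2$ be numerical monoids. Then $\Pz(S_1) \cong \Pz(S_2)$ if and
only if $S_1 = S_2$.
\end{corollary}

\begin{proof}
Every homomorphism $f$ between Puiseux monoids is multiplication by a rational
$q \ge 0$. Indeed, any non-zero $a, b$ in its domain satisfy $ua = vb$ for some
positive integers $u, v$; hence $uf(a) = vf(b)$ and $f(a)/a = f(b)/b$.

So, if $\Pz(S_1) \cong \Pz(S_2)$, Theorem~\ref{thm:main} gives
$S_2 = \{qa \colon a \in S_1\}$ for some rational $q > 0$. Since each of $S_1$ and
$S_2$ contains two consecutive integers, both $q$ and $1/q$ are integers. Hence
$q = 1$ and $S_1 = S_2$. The converse is trivial.
\end{proof}

The argument also gives a stronger statement at no extra cost.

\begin{remark}\label{rem:onto}
Let $S_1$ and $S_2$ be Puiseux monoids and $\phi \colon \Pz(S_1) \to \Pz(S_2)$ be
\emph{any} homomorphism. Lemma~\ref{lem:max} still yields the forward implication
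in \eqref{eq:fibres}, so $\max X \mapsto \max\phi(X)$ is a well-defined
homomorphism $f \colon S_1 \to S_2$. As we have just seen, $f$ is multiplication
by some $q \ge 0$. If $\phi$ is surjective and $S_2 \ne \{0\}$, then $f$ is
surjective and $q > 0$, so $f$ is an isomorphism. For non-zero $S_2$, the
conclusion $S_1 \cong S_2$ therefore holds as soon as $\Pz(S_2)$ is a homomorphic
image of $\Pz(S_1)$.
\end{remark}

\end{document}
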